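# A short proof of linear inviscid damping for stratified Couette flow in a channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coti Zelati and Nualart proved linear inviscid damping for the Euler–Boussinesq equations near stratified Couette flow in a periodic channel, for every positive Richardson number. We give a short, self-contained proof of their theorem, in a slightly stronger form and without a limiting absorption principle. We integrate the resolvent over one closed curve at distance about $1/t$ from the essential spectrum. The Wronskian is bounded below by means of a monotonicity formula on circles, valid for all Richardson numbers.

## 1. Introduction

### The theorem

Let $\beta>0$. On $\mathbb T\times[0,1]$ consider

$$
(\partial_t+y\partial_x)\omega=-\beta^2\partial_x\rho,\qquad
(\partial_t+y\partial_x)\rho=\partial_x\psi,\qquad
\Delta\psi=\omega,\qquad \psi|_{y=0,1}=0,
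$$

with velocity $v=(v^x,v^y)=(-\partial_y\psi,\partial_x\psi)$. The data $(\omega^0,\rho^0)$ are real and have zero $x$-average, so it suffices to study the Fourier modes $u_m=(\omega_m,\rho_m)$ with $m\ge1$. With $\Delta_m=\partial_y^2-m^2$, they satisfy

$$
\partial_tu_m=-imL_mu_m,\qquad
L_m(\omega,\rho)=(y\omega+\beta^2\rho,\ y\rho-\Delta_m^{-1}\omega).
$$

On $L^2(0,1)^2$, the operator $L_m$ is a compact perturbation of a triangular operator with spectrum $[0,1]$. By the analytic Fredholm theorem, its spectrum outside $[0,1]$ consists of isolated eigenvalues $\lambda$ of finite multiplicity. Let $P_\lambda$ be their Riesz projections. We use two hypotheses, each imposed for all $m\ge1$.

**(O)** $P_\lambda u_m^0=0$ for every eigenvalue $\lambda\notin[0,1]$ of $L_m$.

**(H)** If $h_m$ solves $\Delta_mh_m+\beta^2y^{-2}h_m=0$ on $(0,1]$ with $h_m(1)=0$, then

$$
\int_0^1h_m(|y-b|)\,\Delta_m\big[\rho_m^0-\beta^{-2}(y-b)\omega_m^0\big]\,dy=0
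\qquad\text{for } b=0,1.
$$

Condition (H) is the endpoint condition of [1, §2.8], which Theorem 1 of [1] assumes for every $\beta$. Condition (O) is the orthogonality to eigenfunctions in the form used in [1, §6.1]: the residues in Dunford's formula vanish. Section 6 shows that (O) is necessary for decay.

Put $\gamma=\sqrt{1/4-\beta^2}=\mu+i\nu$ with $\mu,\nu\ge0$, and

$$
r(t)=\begin{cases}t^{-1/2+\mu},&\beta^2\ne1/4,\\ t^{-1/2}(1+\log t),&\beta^2=1/4.\end{cases}
$$

Throughout, the constants in $\lesssim$ depend only on $\beta$.

**Theorem.** *Suppose the data vanish at $y=0,1$ and satisfy (O). Then for $t\ge1$,*

$$
\|v^x(t)\|_{L^2}+\|\rho(t)\|_{L^2}\lesssim r(t)\,\|(\omega^0,\rho^0)\|_{L^2_xH^3_y}.
$$

*If (H) also holds, then*

$$
\|v^y(t)\|_{L^2}\lesssim t^{-1}r(t)\,\|(\omega^0,\rho^0)\|_{L^2_xH^4_y}.
$$

This contains all six estimates of [1, Theorem 1].

### Previous work

On $\mathbb T\times\mathbb R$, these rates were found by Hartman [2] for special solutions and proved in general by Yang and Lin [3]. Other proofs are in [4], for $\beta^2>1/4$, and in [5].

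Walls prevent the use of the Fourier transform in $y$. For $\beta^2>1/4$ they also create infinitely many neutral eigenvalues [6, 7, 8], which accumulate at the ends of the essential spectrum. The channel theorem is due to Coti Zelati and Nualart [1], and I know of no other proof of it. Enciso and Nualart [9] treat more general shear flows by limiting absorption. They assume that the stratification vanishes near the walls, which excludes the present case.

### What is new

The main contribution is the proof, which makes three simplifications.

1. **One closed contour.** We stay at distance about $1/t$ from the essential spectrum. No boundary value of the resolvent is taken, and integration by parts creates no endpoint terms. This replaces the contour reduction and the oscillatory integral estimates of [1, §§6, 10].
2. **One monotonicity formula.** Lemma 1 leads directly to the sharp lower bound on the Wronskian. It replaces the case analysis of Whittaker functions in [1, §§4, 5 and Appendix A].
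3. **One pointwise estimate.** Lemma 3, applied three times, controls all derivatives and wall terms uniformly in $m$. Together with the short Lemma 4, it replaces [1, §§7–9].

The statement also improves slightly. The density estimate needs $L^2_x$ rather than $H^1_x$ data, and (H) is needed only for $v^x$'s companion $v^y$. Section 6 shows that for each $\beta$ only one of (O) and (H) has to be assumed.

No result of [1] is used, but four of its ideas are kept:

- subtracting an explicit function to regularize the source;
- using the derivative $\partial_y+\partial_c$, familiar from the homogeneous problem [10];
- crossing the real axis between consecutive eigenvalues;
- using (H) to bound a derivative at the wall.

Lemma 1 is an application of Hille's Green transform [11]. Contours at distance $1/t$ from a singularity are standard in asymptotic analysis; see for example [12].

## 2. Reduction to a contour integral

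For $z\in\mathbb C\setminus\{0\}$ set $\langle z\rangle=1+|z|$, $\ell(z)=\min(1,|z|)$, and

$$
w(z)=\begin{cases}\ell(z)^{1/2-\mu},&\beta^2\neq1/4,\\ \ell(z)^{1/2}\,(2-\log\ell(z)),&\beta^2=1/4.\end{cases}
$$

As functions of $|z|$, the weight $w$ is nondecreasing and at most $2$, while $w/\sqrt\ell$ is nonincreasing and at least $1$. Since $\mu<1/2$, the function $w/\ell$ is locally integrable on $\mathbb R$. Also $w(1/t)\le2r(t)$.

### Rescaling

Fix $m\ge1$. From now on $0\le y\le m$, a prime denotes $\partial_y$, and

$$
\omega(t,y)=m^{-1}\omega_m(t,y/m),\qquad \rho(t,y)=\rho_m(t,y/m),\qquad \psi(t,y)=m\,\psi_m(t,y/m).
$$

Then $\psi''-\psi=\omega$, the velocity mode is $(-\psi',i\psi)$, and $u=(\omega,\rho)$ solves

$$
\partial_tu=-iAu,\qquad A(\omega,\rho)=(y\omega+\beta^2\rho,\ y\rho-\psi).
$$

The operator $A$ is similar to $mL_m$. Define

$$
N_k=\sum_{j\le k}\big(m|\partial_y^j\omega^0|+|\partial_y^j\rho^0|\big),\qquad
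M_k(y)=\int_0^me^{-|y-s|/2}N_k(s)\,ds .
$$

We shall prove the pointwise bounds

$$
|\psi'(t,y)|+|\rho(t,y)|\lesssim w(1/t)M_3(y),\qquad
|\psi(t,y)|\lesssim t^{-1}w(1/t)M_4(y), \tag{1}
$$

the second under (H). Young's inequality gives

$$
\|M_k\|_{L^2(0,m)}\lesssim\|N_k\|_{L^2(0,m)}\lesssim m^{1/2}\|u_m^0\|_{H^k(0,1)} .
$$

The factor $m^{1/2}$ cancels on returning to $[0,1]$. Thus (1) and Parseval's identity imply the Theorem.

Below, $k=3$ or $4$, and we write $N=N_k$ and $M=M_k$. We have

$$
M(s)\le e^{|y-s|/2}M(y),\qquad N_2(y)\lesssim M(y). \tag{2}
$$

The second bound follows from $|f(y)|\le\int(|f|+|f'|)$, integrated over a unit interval in $[0,m]$ containing $y$.

### The resolvent

By (O), the function $(\Omega,R)=(A-c)^{-1}u^0$ extends holomorphically to $c\in\mathbb C\setminus[0,m]$. Let $\Psi$ be the stream function of $\Omega$, and put

$$
z=y-c,\qquad T=\partial_y^2-1+\beta^2z^{-2},\qquad g=\beta^{-2}z\omega^0-\rho^0 .
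$$

The resolvent equations are $z\Omega+\beta^2R=\omega^0$ and $zR-\Psi=\rho^0$. Eliminating $R$ gives $T\Psi=\beta^2z^{-2}g$.

Set $\varphi=\Psi-e^{-z^2}g$. The Gaussian factor will make the estimates uniform in $m$. Since the data vanish at the walls $y=0,m$, so does $\varphi$, and

$$
T\varphi=F:=\beta^2\,\frac{1-e^{-z^2}}{z^2}\,g-(\partial_y^2-1)(e^{-z^2}g). \tag{3}
$$

For $H^k$ data, this equation shows that $\varphi$ is holomorphic in $c\notin[0,m]$ with values in $H^k(0,m)$.

Both $\Psi-\varphi$ and

$$
R-\frac\varphi z=\beta^{-2}e^{-z^2}\omega^0+\frac{1-e^{-z^2}}{z}\rho^0
$$

are entire in $c$. Hence, for any curve $\Gamma$ winding once around $[0,m]$, Dunford's formula gives

$$
\psi(t,y)=-\frac1{2\pi i}\oint_\Gamma e^{-ict}\varphi\,dc,\qquad
\rho(t,y)=-\frac1{2\pi i}\oint_\Gamma e^{-ict}\,\frac{\varphi}{z}\,dc. \tag{4}
$$

### The source

Let

$$
D=\partial_y+\partial_c,\qquad B(y,c)=\langle y-c\rangle^{-2}M(y).
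$$

Since $Dz=0$, the operator $D$ commutes with $T$. By (3),

$$
F=\sum_{j\le2}\big(\alpha_j(z)\,\partial_y^j\omega^0+\sigma_j(z)\,\partial_y^j\rho^0\big)
$$

with entire coefficients. On $|\operatorname{Im}z|\le1$, the $\alpha_j$ and their derivatives are $O(\langle z\rangle^{-1})$, and the $\sigma_j$ and their derivatives are $O(\langle z\rangle^{-2})$. If $\operatorname{dist}(c,[0,m])\le1$, then $\langle z\rangle\le3m$. For such $c$, using (2), we obtain

$$
|D^jF|\lesssim\langle z\rangle^{-2}N\quad(0\le j\le k-2),\qquad |F|+|\partial_cF|\lesssim B. \tag{5}
$$

## 3. The Wronskian

Consider the homogeneous equation in the complex variable $z$:

$$
h''=(1-\beta^2z^{-2})h. \tag{6}
$$

Let $\mathbb H$ be the closed upper or lower half-plane, with $0$ removed. Values on the real axis are taken as limits from within $\mathbb H$. We need two classical facts.

*At zero.* The exponents are $\frac12\pm\gamma$, and $2\gamma$ is not a nonzero integer. Frobenius' method gives a basis of solutions

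$$
z^{1/2\pm\gamma}(1+O(z))\quad(\gamma\ne0),\qquad\quad
z^{1/2}(1+O(z)),\ \ z^{1/2}(\log z+O(1))\quad(\gamma=0).
$$

These expansions may be differentiated. When $\gamma=i\nu\neq0$, the two solutions are complex conjugates for $z>0$.

*At infinity.* Let $K_\gamma$ be the modified Bessel function. Then $K(z)=\sqrt{2z/\pi}\,K_\gamma(z)$ solves (6), and $K\sim e^{-z}$, $K'\sim-e^{-z}$ as $z\to\infty$, uniformly in $|\arg z|\le\pi$ [13, §10.40(i)].

Thus $f_\pm(z)=K(\mp z)$ are solutions on $\mathbb H$ with $f_\pm\sim e^{\pm z}$ and $f_\pm'\sim\pm e^{\pm z}$. In particular $f_+'f_--f_+f_-'=2$. The two facts give

$$
|f_\pm(z)|+\ell(z)|f_\pm'(z)|\lesssim w(z)\,e^{\pm\operatorname{Re}z},\qquad z\in\mathbb H. \tag{7}
$$

**Lemma 1.** *For $\zeta\in\mathbb H$, the number $|f_+(\zeta)|-|f_-(\zeta)|$ has the same sign as $\operatorname{Re}\zeta$, and vanishes when $\operatorname{Re}\zeta=0$.*

*Proof.* Let $h\not\equiv0$ solve (6), and put $J=\operatorname{Re}(h'\bar h)$ and $\xi=\operatorname{Re}z$. Along any curve in $\mathbb H$,

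$$
d(h'\bar h)=|h'|^2\,d\bar z+|h|^2\,d(z+\beta^2/z).
$$

Taking real parts,

$$
dJ=|h'|^2\,d\xi+|h|^2\,d\big(\xi\,(1+\beta^2|z|^{-2})\big).
$$

So $J$ equals a constant $J_0$ on the imaginary half-axis, and $J$ is strictly increasing in $\xi$ on every half-circle centred at $0$. Hence $J(\zeta)-J_0$ has the sign of $\operatorname{Re}\zeta$.

Take $h=f_-(\zeta)f_+-f_+(\zeta)f_-$. Then $h(\zeta)=0$ and $h'(\zeta)=2$, so $J(\zeta)=0$. Letting $z\to\infty$ along the imaginary axis gives $J_0=|f_-(\zeta)|^2-|f_+(\zeta)|^2$. ∎

The function

$$
E(z,\zeta)=\tfrac12\big(f_+(z)f_-(\zeta)-f_-(z)f_+(\zeta)\big)
$$

is the solution of (6) with $E=0$ and $\partial_zE=1$ at $z=\zeta$. For real $z,\zeta$ of the same sign, it is therefore real and independent of the choice of $\mathbb H$. For $c\notin[0,m]$ define

$$
U(y,c)=E(y-c,-c),\qquad V(y,c)=E(m-c,y-c),\qquad W(c)=E(m-c,-c).
$$

These are holomorphic in $c$. We have $TU=TV=0$, with $(U,U')=(0,1)$ at $y=0$ and $(V,V')=(0,-1)$ at $y=m$. Moreover $W=U'V-UV'$. The reflection $y\mapsto m-y$ shows that $W(m-c)=W(c)$.

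**Lemma 2.** *There is $\kappa=\kappa(\beta)>0$ such that, for all $m,t\ge1$, some $\varepsilon\in[\kappa/t,1/t]$ satisfies*

$$
|W(c)|\gtrsim e^m\,w(c)\,w(m-c) \tag{8}
$$

*on the curve $\Gamma=\{c:\operatorname{dist}(c,[0,m])=\varepsilon\}$.*

*Proof.* First,

$$
|f_\pm(z)|\gtrsim w(z)\,e^{\pm\operatorname{Re}z}\qquad\text{when }\pm\operatorname{Re}z\ge0. \tag{9}
$$

For large $|z|$ this follows from the asymptotics. For the remaining $z$, Lemma 1 gives $|f_\pm|=\max(|f_+|,|f_-|)$. This maximum is continuous and never zero. It is $\gtrsim w$ near $0$, because some Frobenius solution has size comparable to $w$ and is a linear combination of $f_+$ and $f_-$.

*The straight sides.* By Lemma 1, $|f_\mp/f_\pm|\le1$ when $\pm\operatorname{Re}z\ge0$. On the half-strip $\pm\operatorname{Re}z\ge\frac12$, $|\operatorname{Im}z|\le1$, this ratio is less than $1$ and tends to $0$ at infinity. It is therefore at most some $q=q(\beta)<1$ there.

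Let $0\le\operatorname{Re}c\le m$ and $0<|\operatorname{Im}c|\le1$. At least one of $\operatorname{Re}c$ and $m-\operatorname{Re}c$ is $\ge\frac12$, so

$$
2|W(c)|\ge(1-q)\,|f_+(m-c)|\,|f_-(-c)| .
$$

By (9), the bound (8) holds for all such $c$.

*The two half-circles.* By symmetry it suffices to treat $c=-\zeta$ with $\operatorname{Re}\zeta\ge0$ and $|\zeta|$ small. By (7) and the mean value inequality,

$$
e^{-m}W(-\zeta)=e^{-m}E(m,\zeta)+O(|\zeta|\,w(\zeta)).
$$

The function $e^{-m}E(m,\cdot)$ solves (6) and is real on $(0,\infty)$. By (7), its coefficients in the basis $f_\pm$, and hence in the Frobenius basis, are bounded uniformly in $m$. Thus, as $\zeta\to0$, uniformly in $m$ and $\arg\zeta$,

$$
e^{-m}W(-\zeta)=p\,\Lambda(\zeta)+o(w(\zeta)),\qquad
\Lambda(\zeta)=\begin{cases}\zeta^{1/2-\mu},&\beta^2<1/4,\\ \zeta^{1/2}\log\zeta,&\beta^2=1/4,\\ \zeta^{1/2}\cos(\nu\log\zeta+\theta),&\beta^2>1/4.\end{cases} \tag{10}
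$$

Here $p,\theta\in\mathbb R$ depend on $m$. We have $|\Lambda|\lesssim w$, and (8) is already known for imaginary $\zeta$. Hence $|p|\gtrsim1$.

So there is $\varepsilon_0(\beta)\le\frac12$ such that (8) holds on the half-circle $|\zeta|=\varepsilon\le\varepsilon_0$, provided $|\Lambda|\ge w/4$ there. If $\beta^2\le1/4$, this is automatic, and we take $\varepsilon=\varepsilon_0/t$. Otherwise choose

$$
\varepsilon\in[e^{-\pi/\nu}\varepsilon_0/t,\ \varepsilon_0/t]\qquad\text{with}\qquad\nu\log\varepsilon+\theta\in\pi\mathbb Z .
$$

Then $|\Lambda(\zeta)|=\varepsilon^{1/2}\cosh(\nu\arg\zeta)\ge w(\zeta)$. ∎

## 4. The Dirichlet problem

Fix $t\geq1$ and the curve $\Gamma$ of Lemma 2. When written without an argument, $w$ and $\ell$ are evaluated at $z=y-c$.

**Lemma 3.** *Let $c\in\Gamma$, $a\ge1$ and $\Phi\in H^2(0,m)$. Suppose that $|T\Phi|\lesssim\langle z\rangle^{-2}N$, and that $|\Phi|\lesssim a\,wB$ at both walls. Then*

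$$
|\Phi|+\ell\,|\Phi'|\lesssim a\,wB\qquad\text{on }[0,m].
$$

*Proof.* Variation of constants gives

$$
W\Phi(y)=V(y)\Big(\Phi(0)-\int_0^yU\,T\Phi\Big)+U(y)\Big(\Phi(m)-\int_y^mV\,T\Phi\Big). \tag{11}
$$

The same formula holds for $W\Phi'$, with $V'$ and $U'$ in front of the brackets. By (7),

$$
|U|+\ell|U'|\lesssim w(z)\,w(c)\,e^{y},\qquad |V|+\ell|V'|\lesssim w(z)\,w(m-c)\,e^{m-y}.
$$

Using (8) and $w\le2$, we obtain

$$
\frac{|\Phi|+\ell|\Phi'|}{w}\lesssim\int_0^me^{-|y-s|}\,|T\Phi(s)|\,ds+\sum_{b\in\{0,m\}}e^{-|y-b|}\,\frac{|\Phi(b)|}{w(b-c)} .
$$

By (2) and the inequality $\langle s-c\rangle^{-2}\lesssim e^{|y-s|/2}\langle y-c\rangle^{-2}$, the right side is $\lesssim aB(y,c)$. ∎

To use (H), apply the derivative version of (11) to $\varphi$ at $y=0$:

$$
-W(c)\,\varphi'(0,c)=I(c):=\int_0^mV(y,c)F(y,c)\,dy,\qquad c\notin[0,m]. \tag{12}
$$

Define $I(0)$ by the same integral, with $V(y,0)=E(m,y)$.

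**Lemma 4.** *The case $b=0$ of (H) is equivalent to $I(0)=0$. Moreover,*

$$
|I(c)-I(0)|\lesssim|c|\,e^mM(0)\qquad\text{for }|c|\le\tfrac12,\ c\notin[0,m].
$$

*Proof.* At $c=0$ we have $F=T\chi-(g''-g)$, where $\chi=(1-e^{-y^2})g$. Both $\chi$ and $V$ vanish at $y=m$. As $y\to0$, we have $|\chi|+y|\chi'|=O(y^2)$, while $|V|+y|V'|$ stays bounded. Green's identity therefore gives $\int_0^m V\,T\chi\,dy=0$, so

$$
I(0)=-\int_0^mV(y,0)\,(g''-g)\,dy .
$$

After rescaling, this is the integral in (H).

For $c$ as in the statement, (7) gives $|V|+|\partial_cV|\lesssim e^{m-y}w/\ell$. By (5) and (2), $|F|+|\partial_cF|\lesssim e^{y/2}M(0)$. Hence

$$
|\partial_cI(c)|\lesssim e^mM(0)\int_0^\infty e^{-y/2}\,\frac w\ell(y-\operatorname{Re}c)\,dy\lesssim e^mM(0).
$$

By dominated convergence, $I(sc)\to I(0)$ as $s\downarrow0$. Integrating along the segment from $0$ to $c$ finishes the proof. ∎

The reflection $(y,c)\mapsto(m-y,m-c)$, combined with a change of sign of $\omega^0$, preserves the form of $g$ and $T$, and preserves $\Gamma$. So Lemma 4 has an exact counterpart at the other wall.

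## 5. Proof of the Theorem

It remains to prove (1). Let $c\in\Gamma$, and put $\delta=\min(\ell(c),\ell(m-c))$. Thus $\ell\ge\delta$ at both walls. Since $TD^j\varphi=D^jF$, the bound (5) shows that $D^j\varphi$ satisfies the first hypothesis of Lemma 3 for $j\le k-2$.

**Step 1: the function $\varphi$.** It vanishes at the walls. Lemma 3 with $a=1$, followed by (3) and (5), gives

$$
|\varphi|+\ell|\varphi'|+\ell^2|\varphi''|\lesssim wB. \tag{13}
$$

**Step 2: one derivative in $c$.** At the walls $\partial_c\varphi=0$, so $|D\varphi|=|\varphi'|\lesssim wB/\delta$ there. Lemma 3 with $a=1/\delta$ gives

$$
|D\varphi|+\ell|(D\varphi)'|\lesssim wB/\delta .
$$

Since $\partial_c=D-\partial_y$, we have

$$
\partial_c\varphi'=(D\varphi)'-\varphi'',\qquad
\partial_c\Big(\frac\varphi z\Big)=\frac{D\varphi-\varphi'}{z}+\frac{\varphi}{z^2}.
$$

Therefore, with $k=3$,

$$
|\partial_c\varphi'|+|\partial_c(\varphi/z)|\lesssim\Big(\frac w{\ell^2}+\frac w{\ell\delta}\Big)B. \tag{14}
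$$

**Step 3: two derivatives in $c$.** Now assume (H) and take $k=4$. If $|c|\le\frac12$, then (12), (8), Lemma 4 and $w(c)^2\ge|c|$ give

$$
|\varphi'(0,c)|\lesssim\frac{|c|}{w(c)}M(0)\lesssim w(c)B(0,c).
$$

If $|c|\ge\frac12$, the bound $|\varphi'(0,c)|\lesssim w(c)B(0,c)$ follows from (13). The other wall is symmetric. So Lemma 3 now applies to $D\varphi$ with $a=1$, and $|(D\varphi)'|\lesssim wB/\ell$.

Next,

$$
\partial_c^2\varphi=D^2\varphi-2(D\varphi)'+\varphi''. \tag{15}
$$

At the walls the left side vanishes and $\varphi''=F$. Hence there

$$
|D^2\varphi|\le2|(D\varphi)'|+|F|\lesssim wB/\delta .
$$

Lemma 3 extends the bound $|D^2\varphi|\lesssim wB/\delta$ to $[0,m]$. By (13) and (15),

$$
|\partial_c^2\varphi|\lesssim\Big(\frac w{\ell^2}+\frac w{\ell\delta}\Big)B. \tag{16}
$$

**Step 4: integration over $\Gamma$.** Put $S=w/\ell^2$. Since $w/\ell$ is nonincreasing, considering the cases $\ell\le\delta$ and $\ell\ge\delta$ gives

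$$
\frac w{\ell\delta}\le S(y-c)+S(c)+S(m-c).
$$

Let $s\in[0,m]$, so that $|s-c|\ge\varepsilon$ on $\Gamma$. If $|s-c|\ge1$, then $S(s-c)\le2$. Otherwise $S(s-c)\le w(\varepsilon)\varepsilon^{-1/2}|s-c|^{-3/2}$, because $w/\sqrt\ell$ is nonincreasing. Moreover, uniformly in $m$,

$$
\oint_\Gamma\langle y-c\rangle^{-2}\,|dc|\lesssim1,\qquad \oint_\Gamma|s-c|^{-3/2}\,|dc|\lesssim\varepsilon^{-1/2}.
$$

Taking $s=y,0,m$, we conclude that

$$
\oint_\Gamma\Big(\frac w{\ell^2}+\frac w{\ell\delta}\Big)B\,|dc|\lesssim\frac{w(\varepsilon)}{\varepsilon}M(y)\lesssim t\,w(1/t)\,M(y). \tag{17}
$$

The curve $\Gamma$ is closed, and $|e^{-ict}|\le e^{\varepsilon t}\le e$ on it. So for $f$ holomorphic near $\Gamma$, integration by parts gives

$$
\Big|\oint_\Gamma e^{-ict}f\,dc\Big|\le e\,t^{-n}\oint_\Gamma|\partial_c^nf|\,|dc| .
$$

Apply this in (4), with $n=1$ for $f=\varphi'$ and $f=\varphi/z$, and with $n=2$ for $f=\varphi$. The bounds (14), (16) and (17) yield (1). This proves the Theorem. ∎

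## 6. Remarks on the hypotheses

This section is not needed for the Theorem.

**Proposition.** *Let the data lie in $L^2_xH^3_y$ and vanish at the walls.*

*(a) If $\beta^2\le1/4$, then $L_m$ has no eigenvalues outside $[0,1]$, so (O) always holds.*

*(b) If $\beta^2>1/4$, then (O) implies (H).*

*(c) If $\|v(t)\|_{L^2}+\|\rho(t)\|_{L^2}\to0$ as $t\to\infty$, then (O) holds.*

Part (a) answers the question about unstable eigenvalues raised in [1, §2.5]. The same eigenvalue problem was studied classically [7], and I claim no priority for that statement.

*Proof.* A point $c\notin[0,m]$ is an eigenvalue of $A$ exactly when $T\Psi=0$ has a nonzero solution vanishing at both walls, that is, when $W(c)=0$. If $0\le\operatorname{Re}c\le m$, then Lemma 1 and (9) give

$$
|f_+(m-c)f_-(-c)|>|f_-(m-c)f_+(-c)|,
$$

so $W(c)\neq0$. Thus, for every $\beta$, all such eigenvalues have real part outside $[0,m]$.

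(a) By symmetry, suppose $\operatorname{Re}c<0$, so that $|z|\ge y$. Multiply $T\Psi=0$ by $\bar\Psi$, integrate, and use Hardy's inequality:

$$
\int_0^m\big(|\Psi'|^2+|\Psi|^2\big)\le\beta^2\int_0^m\frac{|\Psi|^2}{y^2}\le4\beta^2\int_0^m|\Psi'|^2 .
$$

Hence $\Psi=0$.

(b) By (10), the real function $W(-\zeta)$ changes sign infinitely often as $\zeta\downarrow0$. So $W$ has zeros $c_n\uparrow0$. Under (O), $\varphi$ is holomorphic at $c_n$, and (12) gives $I(c_n)=0$. Lemma 4 then gives $I(0)=0$. The other wall is symmetric.

(c) The operator $A$ is symmetric for the Hermitian form

$$
[u_1,u_2]=\int_0^m(\omega_1\bar\rho_2+\rho_1\bar\omega_2)\,dy .
$$

Let $u_*$ be an eigenfunction with eigenvalue $\lambda\notin[0,m]$. Then $\rho_*=\psi_*/(y-\lambda)\in H^1_0$ and $\omega_*=-\beta^2\rho_*/(y-\lambda)$. Since $\operatorname{Re}\lambda\notin[0,m]$,

$$
[u_*,u_*]=-2\beta^2\int_0^m|\rho_*|^2\operatorname{Re}\frac1{y-\lambda}\,dy\ne0 .
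$$

It follows that $\lambda$ is real and $u_*\notin\operatorname{Ran}(A-\lambda)$. The eigenspace is one-dimensional, so $\lambda$ is algebraically simple and

$$
P_\lambda u=\frac{[u,u_*]}{[u_*,u_*]}\,u_* .
$$

Thus (O) is exactly orthogonality to these eigenfunctions in the form $[\cdot,\cdot]$. Finally, the symmetry of $A$ and one integration by parts give

$$
|[u^0,u_*]|=|[u(t),u_*]|\le C(u_*)\big(\|\psi(t)\|_{H^1}+\|\rho(t)\|_{L^2}\big)\to0 .
$$

Hence $P_\lambda u^0=0$. ∎
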